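# A short proof of the classification theorems for the double dihedral Dunkl total angular momentum algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Martino, Langlois-Rémillard and Oste studied the finite-dimensional irreducible representations of the Dunkl total angular momentum algebra of a product of two dihedral groups. They gave a coarse classification by highest weights and a decomposition under a triangular subalgebra. We derive both from one product rule, obtained by multiplying the $\mathfrak{osp}(1|2)$ projector by an idempotent of the Clifford algebra. No commutation relations among the generators are needed. The coarse classification is proved in full. The decomposition theorem is false for some modules as originally stated; we determine exactly which, and prove it for all the others.

## 1. Introduction

The Dirac operator and the vector variable generate a copy of $\mathfrak{osp}(1|2)$, and this remains true when derivatives are replaced by the Dunkl operators of a reflection group $W$ [11]. The supercentraliser $\mathfrak O_\kappa$ of this copy is the Dunkl total angular momentum algebra. Oste found generators for it [12], and its centre was computed in [1]. A presentation is not known in general; see [2] for the undeformed case.

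Its representations have therefore been studied one group at a time, for instance for $\mathbb Z_2^n$ in [4, 5] and for a dihedral group times $\mathbb Z_2$ in [6]. The paper [7] treats a product of two dihedral groups in dimension four. It introduces eight ladder operators and proves two main results: a coarse classification [7, Theorem 5.6], and a decomposition of simple modules under the triangular subalgebra [7, Theorem 5.10].

Both results rest on factorisations of products of ladder operators. In [7] these are reached through the commutation relations of [12] and a series of lemmas on two- and three-index symmetries. The decomposition theorem then needs a reordering procedure and an induction on words. We know of no other proofs.

Here each factorisation is a single substitution in Lemma 3.2, and the coarse classification (Theorem 5.1) follows at once. The same lemma applies to slightly modified ladder operators, and the decomposition (Theorem 5.2) becomes an argument about lattice paths.

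The statement of [7, Theorem 5.10] needs two corrections. It presupposes that simple modules are spanned by weight vectors, which can fail, as it does for the Bannai–Ito algebra [10]. It also fails for one kind of weight module. Theorem 5.2 shows that there are no other exceptions.

Several ingredients are borrowed. The projector, its bimodule property and its use for computing products are due to Oste [12]. The ladder operators and the formulas of Proposition 4.2 come from [7], following [6]; only their derivation is new. Lemma 3.2 is in the spirit of a Fierz rearrangement. The path argument is familiar from weight modules over generalised Weyl algebras (see [9]), and is combined with Clifford's restriction argument [3]. No result of [7] is used.

Section 2 fixes notation and Section 3 proves the product rule. Section 4 applies it to ladder operators. Section 5 contains the two theorems and the counterexamples.

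## 2. Dihedral groups and double coverings

Throughout, $\{a,b\}=\{1,2\}$, and signs $\delta,\varepsilon$ are read as $\pm1$. We drop the index $a$ when only one plane is involved.

Let $V=V_1\oplus V_2$ have orthonormal basis $x_1,\dots,x_4$, with $V_a$ spanned by $x_{2a-1},x_{2a}$. Let $W=W_1\times W_2$, where $W_a$ is dihedral of order $2m_a\ge4$ with positive roots
$$\alpha_p=\sin(p\pi/m_a)\,x_{2a-1}-\cos(p\pi/m_a)\,x_{2a},\qquad 1\le p\le m_a .$$
The reflection in $\alpha_p$ is $s_p=f_ar_a^p$, where $f_a=s_{m_a}$ and $r_a=s_{m_a}s_1$. Fix a $W$-invariant complex function $\kappa$ on the roots, with values $\kappa_p$. Put $\zeta_a=e^{i\pi/m_a}$ and
$$K_a=\sum_p\kappa_ps_p,\qquad Q_a(j)=\sum_p\kappa_p\zeta_a^{jp}\quad(j\text{ even}).$$
This is the function $Q_a$ of [7]. It is even, and it vanishes unless $m_a$ divides $j$.

The rational Cherednik algebra $H_\kappa$ [8] is generated by $W$, commuting elements $x_j$ and commuting elements $\xi_j$, with
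$$[\xi_j,x_k]=\delta_{jk}+2\sum_{\alpha>0}\kappa_\alpha(x_j,\alpha)(x_k,\alpha)s_\alpha .$$
Let $\mathcal C$ be the Clifford algebra on $e_j=\gamma(x_j)$, with $\{e_j,e_k\}=2\delta_{jk}$. We work in the superalgebra $\mathcal H=H_\kappa\otimes\mathcal C$. It is generated by two supercommuting subalgebras $\mathcal H_1,\mathcal H_2$, one for each plane. Set
$$\Gamma_a=-ie_{2a-1}e_{2a},\qquad \Gamma=\Gamma_1\Gamma_2,\qquad \pi_a^\delta=\tfrac12(1+\delta\Gamma_a),\qquad \theta_a^\delta=\tfrac12(e_{2a-1}+\delta ie_{2a}).$$
Then $\theta^\delta=\pi^\delta\theta^\delta\pi^{-\delta}$ and $\theta^\delta\theta^{-\delta}=\pi^\delta$. Conjugation by $\Gamma$ is the parity automorphism of $\mathcal H$.

The double covering $\widetilde W\subset\mathcal H$ is generated by the elements $\tilde s_\alpha=s_\alpha\gamma(\alpha)$. With $\tilde f_a=f_ae_{2a}$ and $\tilde r_a=r_a\zeta_a^{\Gamma_a}$, we have $\tilde s_p=-\tilde f\tilde r^p$. The eigenvalues of $\tilde r_a$ have the form $\zeta_a^{\ell}$ with $\ell$ odd. Define
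$$Q_a^\delta=\sum_p\kappa_p(\zeta_a^\delta\tilde r_a)^p,\qquad O_a^\delta=\sum_p\kappa_p\,(x_{2a-1}+\delta ix_{2a},\alpha_p)\,\tilde s_p=\delta i\,\tilde f_aQ_a^\delta .$$
The element $Q_a^\delta$ acts by $Q_a(\ell+\delta)$ where $\tilde r_a=\zeta_a^\ell$. From $r\pi^{-\delta}=\zeta^\delta\tilde r\pi^{-\delta}$ and $f\theta^\delta=\delta i\tilde f\pi^{-\delta}$ we obtain
$$K\pi^{-\delta}=f\pi^{-\delta}Q^\delta,\qquad K^2\pi^{-\delta}=\pi^{-\delta}(Q^\delta)^2,\qquad K\theta^\delta=O^\delta\pi^{-\delta}.\tag{2.1}$$

## 3. Total angular momentum algebra

### 3.1. Dual pair

Let $D=\sum\xi_je_j=D_1+D_2$ and $X=\sum x_je_j=X_1+X_2$, with $D_a,X_a\in\mathcal H_a$. The element $\mathbb E=\frac12\{D,X\}$ lies in $H_\kappa$ and satisfies $[\mathbb E,X]=X$ and $[\mathbb E,D]=-D$ [11].

The algebra $\mathfrak O_\kappa$ is the supercentraliser of $D$ and $X$. The centraliser $\mathcal A$ of $D^2$, $X^2$ and $\mathbb E$ contains $\mathfrak O_\kappa$, $W$ and $\mathcal C$. Write $\mathcal A_a=\mathcal A\cap\mathcal H_a$. For $y\in\mathcal A$, put
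$$\langle y\rangle=\tfrac14\operatorname{ad}(D)\operatorname{ad}(X)\,y-\tfrac12y,$$
where ad is the supercommutator. This is $-\frac12P(y)$ in the notation of [7].

**Theorem 3.1** (Oste [12]; see also [1, §3]). *The map $\langle\,\cdot\,\rangle$ is a homomorphism of $\mathfrak O_\kappa$-bimodules from $\mathcal A$ to $\mathfrak O_\kappa$. The algebra $\mathfrak O_\kappa$ is generated by $\widetilde W$ and $\langle\mathcal C\rangle$.*

The second assertion is not needed for the coarse classification.

Put $S=\frac12([D,X]-1)$ and $S_a=\frac12([D_a,X_a]-1)$. Expanding the commutators gives
$$S=S_1+S_2+\tfrac12+D_1X_2+D_2X_1,\qquad S_a=\tfrac12+K_a+J_a\Gamma_a,\tag{3.1}$$
where $J_a=-i(x_{2a-1}\xi_{2a}-x_{2a}\xi_{2a-1})$. The element $J_a$ commutes with $r_a$ and anticommutes with $f_a$, hence with $K_a$.

The definition gives $\langle1\rangle=-\frac12$ and $\langle\theta_a^\delta\rangle=\frac12O_a^\delta$. Since $\Gamma_a$ anticommutes with $D_a,X_a$ and commutes with $D_b,X_b$, it also gives
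$$H_a:=\langle\Gamma_a\rangle=S_a\Gamma_a=J_a+(\tfrac12+K_a)\Gamma_a,\qquad Z:=-\langle\Gamma\rangle=-S\Gamma .$$
Consequently
$$4\langle\pi_1^\delta\pi_2^\varepsilon\rangle=\delta H_1+\varepsilon H_2-\tfrac12-\delta\varepsilon Z.\tag{3.2}$$

The element $Z$ commutes with the even part of $\mathfrak O_\kappa$ and anticommutes with the odd part, so $Z^2$ is central. The elements $H_1,H_2,Z,\tilde r_1,\tilde r_2$ generate a commutative algebra $\mathfrak T_0$. Conjugation by $\tilde f_a$ negates $H_a$ and $Z$, inverts $\tilde r_a$, and fixes $H_b$ and $\tilde r_b$.

### 3.2. The product rule

**Lemma 3.2.** *Let $\pi=\pi_1^\delta\pi_2^\varepsilon$. Let $y=\pi y\in\mathcal A$ be homogeneous, let $\sigma=(-1)^{|y|}$, and let $y'\in\mathcal A$.*

*(i) If $y'=y'\pi$, then*
$$4\langle y'\rangle\langle y\rangle=\big\langle y'(\delta H_1+\varepsilon H_2-\tfrac12)y\big\rangle-\sigma\delta\varepsilon\,\langle y'y\rangle Z .$$

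*(ii) If $y'=y'\pi_1^{-\delta}\pi_2^{\varepsilon'}$ and $c=\pi_2^{\varepsilon'}c\,\pi_2^\varepsilon\in\mathcal A_2$ is homogeneous, then*
$$\langle y'c\rangle\langle y\rangle=\langle y'\rangle\langle cy\rangle .$$

*The same holds with the two planes exchanged.*

*Proof.* We have $DX=\mathbb E+S+\frac12$ and $XD=\mathbb E-S-\frac12$, and $y$ commutes with $\mathbb E$. Hence
$$4\langle y\rangle=Sy+yS-y+\sigma(XyD-DyX).\tag{3.3}$$
Each of $D_a,X_a$ reverses the sign of $\Gamma_a$ and preserves that of $\Gamma_b$. So $\pi X\pi=\pi D\pi=0$, and (3.1) gives $\pi S\pi=(\delta H_1+\varepsilon H_2+\frac12)\pi$. Also $yS=-\sigma\delta\varepsilon\,yZ$. Thus
$$4\pi\langle y\rangle=(\delta H_1+\varepsilon H_2-\tfrac12)y-\sigma\delta\varepsilon\,yZ .$$
Multiply by $y'$ on the left and apply $\langle\,\cdot\,\rangle$ to obtain (i).

For (ii), multiply (3.3) on the left by $\pi_1^{-\delta}\pi_2^\varepsilon$ instead. This leaves
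$$4\pi_1^{-\delta}\pi_2^\varepsilon\langle y\rangle=\sigma(X_1yD-D_1yX).$$
Moving $c$ past $X_1$ and $D_1$ produces the sign $(-1)^{|c|}$, and so turns the right-hand side into the same expression for $cy$. Hence $y'c\langle y\rangle=y'\langle cy\rangle$, and we apply $\langle\,\cdot\,\rangle$. ∎

## 4. Ladder operators and the triangular subalgebra

### 4.1. Definitions

The roots are the eight nonzero $\alpha=(\alpha_1,\alpha_2)\in\{-1,0,1\}^2$. A root is *short* if one coordinate is zero, and *long* otherwise. The positive roots are $(1,0)$, $(0,1)$ and $(1,\pm1)$.

The three- and two-index symmetries of [7] are $T_a^\delta=4\langle\theta_a^\delta\Gamma_b\rangle$ and $O_{12}^{\delta\varepsilon}=4\langle\theta_1^\delta\theta_2^\varepsilon\rangle$. Put $\psi_a^\delta=J_a\theta_a^\delta=\frac12\{H_a,\theta_a^\delta\}$. By the bimodule property, the ladder operators $L_\alpha$ of [7] are
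$$L_a^\delta=\{H_a,T_a^\delta\}=8\langle\psi_a^\delta\Gamma_b\rangle,\qquad L_{12}^{\delta\varepsilon}=\{H_1,\{H_2,O_{12}^{\delta\varepsilon}\}\}=16\langle\psi_1^\delta\psi_2^\varepsilon\rangle .$$
Together with $\mathfrak T_0$ they generate the triangular subalgebra $\mathfrak T$. Adjoining $\widetilde W$ gives $\widetilde{\mathfrak T}$.

We treat these operators together with a variant. Let $\epsilon_a^\delta\in\mathbb C[\tilde r_a]$ be either zero for all $a,\delta$, or the projector onto the kernel of $Q_a^\delta$ for all $a,\delta$. Define
$$\phi^\delta=\theta^\delta\epsilon^\delta+\psi^\delta(1-\epsilon^\delta),\qquad p^\delta=\epsilon^\delta+(1-\epsilon^\delta)\big((H+\tfrac\delta2)^2-(Q^\delta)^2\big).$$
Define $E_\alpha$ by
$$E_a^\delta=8\langle\phi_a^\delta\Gamma_b\rangle,\qquad E_{ab}^{\delta\varepsilon}=16\langle\phi_a^\delta\phi_b^\varepsilon\rangle .$$
The first choice of $\epsilon$ gives $E_\alpha=L_\alpha$.

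**Lemma 4.1.** *For either choice, $\phi^\delta=\pi^\delta\phi^\delta\pi^{-\delta}$ and*
$$[H,\phi^\delta]=\delta\phi^\delta,\qquad \tilde r\phi^\delta=\zeta^{2\delta}\phi^\delta\tilde r,\qquad\langle\phi^\delta\rangle=0,\qquad\phi^{-\delta}\phi^\delta=\pi^{-\delta}p^\delta .$$

*Proof.* The formula for $H$ and (2.1) give
$$(H-\tfrac\delta2)\theta^\delta=\psi^\delta+\delta O^\delta\pi^{-\delta},\qquad\theta^\delta(H+\tfrac\delta2)=\psi^\delta-\delta O^\delta\pi^{-\delta}.\tag{4.1}$$
Thus $[H,\theta^\delta]=\delta\theta^\delta+2\delta O^\delta\pi^{-\delta}$ and $\langle\theta^\delta\rangle=\frac12O^\delta$. The terms containing $O^\delta$ are killed both by $\{H,\cdot\}$ and by right multiplication by $\epsilon^\delta$. This proves the first and third formulas. The second holds for $\theta^\delta$, and $J$ commutes with $\tilde r$.

For the last, we have $(H+\frac\delta2)^2\pi^{-\delta}=(J^2+K^2)\pi^{-\delta}$. So (2.1) gives
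$$\psi^{-\delta}\psi^\delta=J^2\pi^{-\delta}=\pi^{-\delta}\big((H+\tfrac\delta2)^2-(Q^\delta)^2\big).$$
Finally, $\epsilon^{-\delta}\phi^\delta=\phi^\delta\epsilon^\delta$. ∎

It follows that $E_a^\delta=16\varepsilon\langle\phi_a^\delta\pi_b^\varepsilon\rangle$ for either $\varepsilon$, and that
$$[H_a,E_\alpha]=\alpha_aE_\alpha,\qquad\tilde r_aE_\alpha=\zeta_a^{2\alpha_a}E_\alpha\tilde r_a,\qquad ZE_\alpha=(-1)^{\alpha_1+\alpha_2}E_\alpha Z.\tag{4.2}$$
Moreover, $\tilde f\phi^\delta\tilde f=\phi^{-\delta}(1-2\epsilon^{-\delta})$. So conjugation by $\tilde f_a$ reflects the $a$-th coordinate of the root, up to a factor that is a sign on each eigenspace of $\tilde r_a$. It fixes $E_b^\varepsilon$.

### 4.2. Factorisations

**Proposition 4.2.** *For either choice of $\epsilon$,*
$$E_a^{-\delta}E_a^\delta=16\,p_a^\delta\big((Z+\delta H_b)^2-(H_a+\tfrac\delta2)^2\big),\tag{4.3}$$
$$E_{12}^{-\delta,-\varepsilon}E_{12}^{\delta\varepsilon}=16\,p_1^\delta p_2^\varepsilon\big((\delta H_1+\varepsilon H_2+1)^2-(Z-\tfrac{\delta\varepsilon}2)^2\big),\tag{4.4}$$
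$$E_a^\delta E_b^\varepsilon=4E_{ab}^{\delta\varepsilon}\big(Z+\varepsilon H_a-\delta H_b-\tfrac{\delta\varepsilon}2\big).\tag{4.5}$$

*Proof.* Let $y=y_1y_2$, with $y_1\in\{\phi_1^\delta,\pi_1^\delta\}$ and $y_2\in\{\phi_2^\varepsilon,\pi_2^\varepsilon\}$, and let $n$ be the number of factors $\phi$. For $y'=y'\pi_1^\delta\pi_2^\varepsilon$, Lemmas 3.2(i) and 4.1 give
$$4\langle y'\rangle\langle y\rangle=\langle y'y\rangle\big(\delta H_1+\varepsilon H_2+n-\tfrac12-(-1)^n\delta\varepsilon Z\big).\tag{4.6}$$
By symmetry take $a=1$. Make the following substitutions, using (3.2) in the first two rows.

| Formula | $y'$ | $y$ | $y'y$ |
|---|---|---|---|
| (4.3) | $\phi_1^{-\delta}\pi_2^+$ | $\phi_1^\delta\pi_2^+$ | $\pi_1^{-\delta}\pi_2^+\,p_1^\delta$ |
| (4.4) | $\phi_1^{-\delta}\phi_2^{-\varepsilon}$ | $\phi_1^\delta\phi_2^\varepsilon$ | $-\pi_1^{-\delta}\pi_2^{-\varepsilon}\,p_1^\delta p_2^\varepsilon$ |
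| (4.5) | $\phi_1^\delta\pi_2^\varepsilon$ | $\pi_1^{-\delta}\phi_2^\varepsilon$ | $\phi_1^\delta\phi_2^\varepsilon$ |

∎

### 4.3. Ordered monomials

From now on, $E_\alpha$ refers to the second choice of $\epsilon$. Let $\mathcal E$ be generated by $\mathfrak T_0$ and the $E_\alpha$. Let $\widetilde{\mathcal E}=\mathbb C\widetilde W\,\mathcal E$, which is again an algebra.

Every $\nu\in\mathbb Z^2$ is a nonnegative integer combination of a long root and an adjacent short root. Taking the long steps first gives the *standard path* from $0$ to $\nu$. It is monotone in both coordinates, and its first step is $(\operatorname{sgn}\nu_1,\operatorname{sgn}\nu_2)$. Let $E_\nu$ be the product of the $E_\alpha$ along this path, with $E_0=1$.

**Proposition 4.3.** $\mathcal E=\sum_\nu E_\nu\mathfrak T_0$.

*Proof.* Suppose $\alpha_a\beta_a\le0$ for both $a$. Write $E_\alpha$ and $E_\beta$ as multiples of $\langle y'\rangle$ and $\langle y\rangle$. The signs of the idempotent factors can be chosen so that (4.6) applies, and it gives $E_\alpha E_\beta\in E_{\alpha+\beta}\mathfrak T_0$.

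Next apply Lemma 3.2(ii) with $y'=\phi_1^\delta\pi_2^\varepsilon$ and $c=\phi_2^\varepsilon$. The choices $y=\phi_1^\delta\pi_2^{-\varepsilon}$ and $y=\phi_1^\delta\phi_2^{-\varepsilon}$ give
$$E_{12}^{\delta\varepsilon}E_1^\delta=E_1^\delta E_{12}^{\delta\varepsilon},\qquad E_{12}^{\delta\varepsilon}E_{12}^{\delta,-\varepsilon}=-(E_1^\delta)^2p_2^{-\varepsilon}.$$
The same holds with the planes exchanged.

Give short letters length 2 and long letters length 3. We have shown that letters with equal or adjacent roots commute, and that any other product of two letters can be shortened, up to a factor in $\mathfrak T_0$. Such factors move to the right by (4.2). If a word contains a pair of the second kind, choose one at minimal distance, commute its letters together, and shorten. A word with no such pair is some $E_\nu$. ∎

## 5. Finite-dimensional representations

All modules are nonzero and finite-dimensional. A *weight*
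$$\mu=(\lambda_1,\lambda_2,\Lambda,\zeta_1^{\ell_1},\zeta_2^{\ell_2})$$
is a joint eigenvalue of $H_1,H_2,Z,\tilde r_1,\tilde r_2$, and $M_\mu$ is its eigenspace. A *weight module* is a module spanned by such eigenspaces. By (4.2), $E_\alpha$ and $L_\alpha$ send $M_\mu$ to $M_{\alpha\cdot\mu}$, where
$$\nu\cdot\mu=\big(\lambda_1+\nu_1,\ \lambda_2+\nu_2,\ (-1)^{\nu_1+\nu_2}\Lambda,\ \zeta_1^{\ell_1+2\nu_1},\ \zeta_2^{\ell_2+2\nu_2}\big).$$

### 5.1. Coarse classification

For $k\ge0$, put
$$q_a^\delta(k)=\big(\lambda_a+\delta(k+\tfrac12)\big)^2-Q_a\big(\ell_a+\delta(2k+1)\big)^2 .$$
For the short root $\alpha$ with $\alpha_a=\delta$, and for the long root $\beta=(\delta,\varepsilon)$, define as in [7]
$$A(\mu,\alpha,k)=q_a^\delta(k)\Big(\big((-1)^k\Lambda+\delta\lambda_b\big)^2-\big(\lambda_a+\delta(k+\tfrac12)\big)^2\Big),$$
$$A(\mu,\beta,k)=q_1^\delta(k)\,q_2^\varepsilon(k)\Big((\delta\lambda_1+\varepsilon\lambda_2+2k+1)^2-(\Lambda-\tfrac{\delta\varepsilon}2)^2\Big).$$

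Call $\mu$ a *highest weight* if some nonzero $v\in M_\mu$ is killed by $L_\alpha$ for all positive $\alpha$. This includes the highest weights of [7]. One always exists: take a weight maximising $\operatorname{Re}(2\lambda_1+\lambda_2)$.

**Theorem 5.1.** *Let $\mu$ be a highest weight of a finite-dimensional $\mathfrak O_\kappa$-module. For every positive root $\alpha$ there is an integer $N_{-\alpha}\ge0$ such that*
$$A(\mu,\alpha,0)=0,\qquad A(\mu,-\alpha,N_{-\alpha})=0,\qquad A(\mu,-\alpha,j)\ne0\quad(0\le j<N_{-\alpha}).$$

*Proof.* For any root $\beta$, formulas (4.3) and (4.4) show that $L_{-\beta}L_\beta$ acts on $M_{(k\beta)\cdot\mu}$ by $16A(\mu,\beta,k)$. So $L_\alpha v=0$ gives $A(\mu,\alpha,0)=0$.

The vectors $L_{-\alpha}^kv$ lie in distinct weight spaces. Hence $L_{-\alpha}^kv\ne0=L_{-\alpha}^{k+1}v$ for some $k$, and then $A(\mu,-\alpha,k)=0$. Let $N_{-\alpha}$ be the least nonnegative integer at which $A(\mu,-\alpha,\cdot)$ vanishes. ∎

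Neither irreducibility nor the reality of $\kappa$ was needed.

### 5.2. Restriction to the triangular subalgebra

A weight lies on *wall $a$* if $\lambda_a=\frac12$. It is *critical* on that wall if $\ell_a\not\equiv1\pmod{m_a}$, and *singular* on it if $Q_a(\ell_a-1)\neq0$. It cannot be both.

A module is *exceptional* if it contains a weight vector $u$ that is critical on one wall, singular on the other, and satisfies $O_{12}^{--}u\ne0$.

**Theorem 5.2.** *Let $M$ be a simple finite-dimensional $\mathfrak O_\kappa$-module. The following assertions hold if and only if $M$ is a weight module and is not exceptional. In particular, they hold whenever $M$ has no singular weight.*

*(i) If a weight $\mu$ is critical on both walls, then for every nonzero $u\in M_\mu$,*
$$M=\widetilde{\mathfrak T}u\oplus\widetilde{\mathfrak T}T_1^-u\oplus\widetilde{\mathfrak T}T_2^-u\oplus\widetilde{\mathfrak T}O_{12}^{--}u .$$

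*(ii) If a weight $\mu$ is critical on wall $a$ and no weight is critical on wall $b$, then for every nonzero $u\in M_\mu$,*
$$M=\widetilde{\mathfrak T}u\oplus\widetilde{\mathfrak T}T_a^-u .$$

*(iii) In all other cases, $M=\widetilde{\mathfrak T}u$ for every nonzero $u\in M$.*

Assertions (i)–(iii) are those of [7, Theorem 5.10]. There the condition in (ii) is printed as $\ell_b\equiv\mp1$ for $\lambda_b=\pm\frac12$. We read this as $\ell_b\equiv\pm1$, as consistency with (i) requires.

This subsection proves the theorem for modules with no singular weight. The remaining modules are treated in §5.3.

A step $\alpha$ from $\mu$ *crosses* wall $a$ if $\alpha_a=-2\lambda_a\neq0$. Steps preserve $\ell_a-2\lambda_a$ modulo $2m_a$, and $\tilde f_a$ negates it. When $\lambda_a\in\frac12+\mathbb Z$, put
$$\iota_a(\mu)=\operatorname{sgn}(\lambda_a)(\ell_a-2\lambda_a)\bmod 2m_a .$$

**Lemma 5.3.** *Let $v$ be a weight vector in a weight module.*

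*(i) If $H_av=-\frac\delta2v$, then $\langle\psi_a^\delta c\rangle v=0$ for all $c\in\mathcal A_b$.*

*(ii) If the step $\alpha$ crosses a wall, then $L_\alpha v=0$. Otherwise $L_\alpha v$ is a nonzero scalar times $E_\alpha v$.*

*(iii) When defined, $\iota_a$ is constant on the weights of $\widetilde{\mathfrak T}v$.*

*Proof.* The vector in (i) equals $\frac12(H_a-\frac\delta2)\langle\theta_a^\delta c\rangle v$, and it is killed by $H_a-\frac\delta2$. Since $H_a$ is diagonalisable, it is zero.

By (4.1),
$$\psi^\delta=\phi^\delta\big(\epsilon^\delta(H+\tfrac\delta2)+1-\epsilon^\delta\big).$$
Together with (i), this gives (ii). It also shows that $\widetilde{\mathfrak T}\subset\widetilde{\mathcal E}$. Part (iii) follows from (ii). ∎

Next put $g^\delta=\epsilon^\delta+(1-\epsilon^\delta)(H+\frac\delta2)$. By (4.1), $\theta^\delta g^\delta=\phi^\delta-\delta O^\delta\pi^{-\delta}$. Hence
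$$\langle c_1c_2\rangle\,g_1g_2\in\widetilde{\mathcal E}\qquad\text{for }c_a\in\{\theta_a^\pm,\pi_a^\pm\},\tag{5.1}$$
where $g_a=g_a^\delta$ if $c_a=\theta_a^\delta$, and $g_a=1$ otherwise.

The element $g_a^-$ vanishes exactly at the weights singular on wall $a$, and $g_a^+$ at their images under $\tilde f_a$. If $M$ has no singular weight, the $g_a^\delta$ are therefore invertible on $M$, and their inverses are polynomials in them. By (5.1) and Theorem 3.1, $M$ is then simple over $\widetilde{\mathcal E}$. So it suffices to prove the following.

**Proposition 5.4.** *If $M$ is simple over $\widetilde{\mathcal E}$, then $M$ is a weight module and assertions (i)–(iii) hold.*

*Proof.* **Step 1: paths.** The sum of the weight spaces is $\widetilde{\mathcal E}$-stable, so it equals $M$. The $\widetilde W$-translates of a simple $\mathcal E$-submodule span $M$, so $M$ is semisimple over $\mathcal E$.

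Let $u$ be any nonzero weight vector and put $N=\mathcal Eu$. By Proposition 4.3, the weight spaces of $N$ are the nonzero spaces $\mathbb CE_\nu u$. Since $N$ is semisimple and generated by a one-dimensional weight space, it is simple. Hence $M=\mathbb C\widetilde WN$, and *the standard path between any two weights of $N$ maps one weight space onto the other*.

The quantity $\ell_a-2\lambda_a$ is constant on $M$ up to sign. So if one weight on a wall is critical, all are, and we call the wall critical.

Say that $M$ *crosses* wall $a$ if some $E_\alpha$ is nonzero on a step crossing it. Since $M=\mathbb C\widetilde WN$, this happens exactly when $N$ has weights on both sides of that wall.

**Step 2: if $M$ crosses wall $a$, then $Z-H_b$ and $E_a^-$ are injective on $\ker(H_a-\frac12)$.** Let $u$ be a weight vector on the wall. The standard path from $u$ to a weight of $N$ on the other side begins with a step $\alpha$ having $\alpha_a=-1$. By Step 1, $E_{-\alpha}E_\alpha u\ne0$.

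At $H_a=\frac12$, both (4.3) and (4.4) are divisible by $Z-H_b$ for such a step. So $(Z-H_b)u\neq0$. Since $p_a^-$ never vanishes on the wall, $E_a^+E_a^-u=16p_a^-(Z-H_b)^2u\neq0$.

Conjugating by $\tilde f_a$ gives the same for $Z+H_b$ and $E_a^+$ on $\ker(H_a+\frac12)$.

**Step 3: if $M$ crosses wall $a$ and has a weight on wall $b$, then it has a weight on both walls.** Choose a weight $\mu'$ of $N$ with $\lambda_b'=\pm\frac12$. Choose a weight $\mu$ of $N$ with $\lambda_a=\pm\frac12$ and $|\lambda_b|$ minimal. By Step 2 we may take $\lambda_a$ and $\lambda'_a$ of opposite signs.

If $|\lambda_b|>\frac12$, the first step of the standard path from $\mu$ to $\mu'$ negates $\lambda_a$ and lowers $|\lambda_b|$. This contradicts minimality. So $|\lambda_b|=\frac12$, and a $\widetilde W$-translate of $\mu$ lies on both walls.

**Step 4: if $M$ crosses a non-critical wall $a$, then $E_a^-v\in\mathbb C\tilde f_av$ for each weight vector $v$ on it.** Take $a=1$. Put $U=\ker(H_1-\frac12)$ and $B=Z-H_2$. Since $\ell_1\equiv1\pmod{m_1}$, the operator $Y_0=\tilde f_1E_1^-$ preserves every weight space in $U$. By Step 2, $Y=Y_0B^{-1}$ is defined and invertible on $U$.

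Both $Y_0$ and $B$ anticommute with $\tilde f_2$, so $Y$ commutes with $\tilde f_2$. On $U$, formula (4.5) reads
$$E_1^-E_2^\varepsilon=4E_{12}^{-,\varepsilon}(Z+H_2+\varepsilon),\qquad E_2^\varepsilon E_1^-=-4E_{12}^{-,\varepsilon}B.\tag{5.2}$$
As $BE_2^\varepsilon=-E_2^\varepsilon(Z+H_2+\varepsilon)$, this gives $Y_0E_2^\varepsilon B=BE_2^\varepsilon Y_0$. So $Y$ commutes with $E_2^\pm$ as well.

Now choose the weight vector $u$ to be an eigenvector of $Y$. The vectors $(E_2^\pm)^ku$ span $N\cap U$, so $Y$ is a scalar there. By Step 2, the part of $N$ with $H_1=-\frac12$ is $E_1^-(N\cap U)=\tilde f_1(N\cap U)$. Hence $U=(N\cap U)+\tilde f_2(N\cap U)$, and $Y$ is a scalar on all of $U$.

**Step 5: conclusion.** Suppose that a step $\alpha$ from a weight vector $v$ crosses no critical wall. We claim that $E_\alpha v\in\widetilde{\mathfrak T}v$. If it crosses no wall, this is Lemma 5.3(ii). If it is short and crosses a wall, it follows from Step 4 and its conjugate by $\tilde f_a$. A nonzero long crossing step is a product of two short steps, by Step 2 and the second formula of (5.2), up to symmetry.

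By Step 1, *two nonzero weight vectors of $N$ that are not separated by a critical wall therefore generate the same $\widetilde{\mathfrak T}$-module.*

In case (i), the weights of $N=\mathcal Eu$ lie in four quadrants, and $u$ lies in the positive one. If an adjacent quadrant is occupied, it contains $E_a^-u\ne0$ by Step 2. If the opposite quadrant is occupied, the standard path to it begins with $E_{12}^{--}u\neq0$. Since $Q_a^-u=0$, we have $E_a^-u=2T_a^-u$ and $E_{12}^{--}u=4O_{12}^{--}u$. So the four summands span $M$. Crossing wall $a$ changes $\iota_a$ from $\ell_a-1$ to $1-\ell_a$, and these differ modulo $2m_a$. By Lemma 5.3(iii), the sum is direct.

Case (ii) is the same argument with two half-planes.

In case (iii), either no wall is critical, or both are and no weight lies on both. In the latter situation, Step 3 shows that neither wall is crossed. So $M=\widetilde{\mathfrak T}u$ for every nonzero weight vector $u$. The same follows for every nonzero $u$, because $\widetilde{\mathfrak T}u$ contains a weight vector. ∎

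### 5.3. Singular weights

Let $M$ be a simple weight module with a weight that is singular on wall 1; wall 2 is symmetric. Let $U$ be the subspace where $H_1=\frac12$ and $\tilde r_1=\zeta_1^{\ell_1}$. Put $q=Q_1(\ell_1-1)\ne0$. For $c\in\mathcal A_2$, define
$$\varrho(c)=\tfrac2q\langle f_1\pi_1^+c\rangle=\tfrac{2i}q\tilde f_1\langle\theta_1^-c\rangle .$$

**Lemma 5.5.** *(i) We have $\langle\pi_1^+c\rangle U=0$ for all $c\in\mathcal A_2$. In particular, $Z=H_2$ and $E_2^\pm=0$ on $U$.*

*(ii) The map $\varrho$ is a representation of $\mathcal A_2$ on $U$. It extends the given action of $H_2$ and $\widetilde W_2$, and $\varrho(J_2)=0$.*

*Proof.* (i) By (4.1) and Lemma 5.3(i), $O_1^-\langle\pi_1^+c\rangle U=0$. The operator $\langle\pi_1^+c\rangle$ preserves $U$, and $O_1^-$ is injective there. For the last assertions take $c=\pi_2^+$ and $c=\phi_2^\pm$.

(ii) The operator $\varrho(c)$ preserves $U$, by Lemma 5.3(i) and because $\ell_1\equiv1\pmod{m_1}$. We have $\varrho(1)=1$, so the bimodule property shows that $\varrho$ extends the given action.

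Suppose $c'=c'\pi_2^\varepsilon$ and $c=\pi_2^\varepsilon c$. Apply Lemma 3.2(i) to $y'=f_1\pi_1^+c'$ and $y=f_1\pi_1^+c$, using
$$f_1\pi_1^+(H_1-\tfrac12)f_1=\pi_1^+(\tfrac12-H_1+2K_1).$$
By (i), the only term that survives on $U$ is $2\langle K_1\pi_1^+c'c\rangle=2q\langle f_1\pi_1^+c'c\rangle$. Thus $\varrho(c')\varrho(c)=\varrho(c'c)$. In particular, the $\varrho(\pi_2^\pm)$ are idempotents with sum $1$. They are then orthogonal, and multiplicativity follows in general.

On $U$, the operator $H_2^2=Z^2$ is a scalar by Schur's lemma. Since $\varrho(\psi_2^\varepsilon)$ shifts $H_2$ by $\varepsilon$, it can be nonzero only where $H_2=-\frac\varepsilon2$. There it vanishes by Lemma 5.3(i). Finally, $J_2=\psi_2^+\theta_2^-+\psi_2^-\theta_2^+$. ∎

*End of the proof of Theorem 5.2.* **Sufficiency.** Let $M$ be as above and not exceptional. Under $\varrho$, the space $U$ is a sum of modules $\tau\otimes\mathbb C^2$, where $\tau$ is an irreducible representation of $W_2$ and $\mathbb C^2$ is the spinor module of the second plane. On these, $H_2$ acts as $(\frac12+K_2)\Gamma_2$.

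If some $\tau$ had dimension two, then $K_2$ would vanish on it and $r_2$ would have eigenvalues other than $\pm1$. An eigenvector of $r_2$ with $\Gamma_2=1$ would be critical on wall 2 and not killed by $\varrho(\theta_2^-)$. Then $M$ would be exceptional.

So $U$ has a two-dimensional $\varrho$-submodule $U_0=\mathbb Cu+\mathbb C\tilde f_2u$, with $u$ a weight vector. The group $\widetilde W_2$ acts irreducibly on $U_0$, because $\zeta_2\ne\zeta_2^{-1}$. Hence every $\varrho(c)$ acts on $U_0$ as an element of $\mathbb C\widetilde W_2$.

Put $M'=\widetilde{\mathcal E}u$. We show that $\langle\mathcal C\rangle v\subset\widetilde{\mathcal E}v$ for every weight vector $v\in M'$. This implies that $M'=M$ and that $M$ is simple over $\widetilde{\mathcal E}$, so Proposition 5.4 applies.

After conjugating by $\widetilde W$, formula (5.1) handles every case except that of $\langle\theta_a^-c\rangle v$ with $v$ singular on wall $a$. It therefore suffices to show that $M'$ meets each singular wall in a two-dimensional submodule like $U_0$.

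By Lemma 5.3(i), the $E_\alpha$ vanish on steps crossing a singular wall. Also $E_2^\pm u=0$. So by Proposition 4.3, $M'$ meets wall 1 exactly in $U_0$.

Suppose $M'$ also has a singular weight on wall 2. Then all its weights on that wall are singular, with the same $\ell_2$. Let $\varrho'$ be the corresponding representation of $\mathcal A_1$. Replacing $u$ by $\tilde f_2u$ if necessary, assume that $H_2u=\Lambda u$ with $\Lambda\in\{\frac12,\frac32,\dots\}$.

The weights of $\mathcal Eu$ lie in the positive quadrant. Those on wall 2 have $H_1=\Lambda$, by Lemma 5.5(i). So $M'$ meets wall 2 in $\mathbb Cv+\mathbb C\tilde f_1v$, where $v=(E_{12}^{+-})^{\Lambda-1/2}u$.

We claim that $\langle\pi_1^+\theta_2^-\rangle v=0$. For $\Lambda=\frac12$ this is Lemma 5.5(i). Otherwise write $v=E_{12}^{+-}w$. Lemma 3.2(ii) gives
$$\langle\pi_1^+\theta_2^-\rangle\langle\phi_1^+\phi_2^-\rangle=\langle\theta_2^-\phi_1^+\rangle\langle\pi_1^-\phi_2^-\rangle .$$
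Moreover $E_2^-w=0$, since it would lie on wall 2 with $H_1=\Lambda-1$. This proves the claim.

The claim says that $\varrho'(\Gamma_1)v=-v$. Hence $\varrho'(K_1)v=-(\Lambda+\frac12)v\ne0$, and $v$ is an eigenvector of $\varrho'(r_1)$. Since $K_1=f_1\sum_p\kappa_pr_1^p$, it is also an eigenvector of $\varrho'(f_1)$. So $\mathbb Cv+\mathbb C\tilde f_1v$ is a submodule of the required kind.

**Necessity.** Suppose (i)–(iii) hold. In each case the right-hand side lies in $\widetilde{\mathcal E}u$ for a weight vector $u$. So $M$ is a weight module on which $\ell_a-2\lambda_a$ is constant up to sign.

Let $u$ now be critical on wall $a$ and singular on wall $b$. Then no weight is critical on wall $b$, so (ii) applies. By Lemma 5.5(i),
$$T_a^-u=8\langle\theta_a^-\pi_b^+\rangle u-2O_a^-u=0 .$$
Thus $M=\widetilde{\mathfrak T}u$, and $\iota_a=\ell_a-1$ on all of $M$. But $O_{12}^{--}u=\pm4\langle\phi_a^-\theta_b^-\rangle u$ lies where $\iota_a=1-\ell_a$, so it is zero. Hence $M$ is not exceptional. ∎

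### 5.4. Examples

Both exclusions in Theorem 5.2 occur. Take $m_1=3$ and $m_2=2$, with $\kappa=-1$ on the roots $\pm x_4$ and $\kappa=0$ on the others. Then $Q_2(j)=-1$ for all even $j$, so every weight on wall 2 is singular.

Let $\mathbb S$ be the simple $\mathcal C$-module and $\tau$ an irreducible representation of $W$. Each homogeneous component of the standard module $\mathbb C[x_1,\dots,x_4]\otimes\tau\otimes\mathbb S$ is an $\mathfrak O_\kappa$-module, since $\mathfrak O_\kappa$ commutes with $\mathbb E$.

**Example 5.6** (an exceptional module; compare [7, Example 5.12]). Let $\tau$ be the two-dimensional representation of $W_1$, trivial on $W_2$. Let $M=\tau\otimes\mathbb S$ be the component of degree zero. For a Clifford monomial $e_I$, the definition of $\langle\,\cdot\,\rangle$ gives on $M$
$$\langle e_I\rangle=\tfrac12\big(|I\cap\{1,2,3\}|-|I\cap\{4\}|-1\big)\,e_I .$$
So the image of $\mathfrak O_\kappa$ contains $e_4$ and all $e_je_k$. It therefore contains $\mathcal C$ and $W$, and $M$ is simple of dimension 8. Furthermore,
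$$H_1=\tfrac12\Gamma_1,\qquad H_2=-\tfrac12\Gamma_2,\qquad Z=-\tfrac12\Gamma,\qquad T_1^-=0,\qquad O_{12}^{--}=2\theta_1^-\theta_2^+ .$$

Thus $M$ is a weight module, and every $L_\alpha$ acts by zero. An eigenvector $u$ of $r_1$ with $\Gamma_1=1$ and $\Gamma_2=-1$ is critical on wall 1, and $O_{12}^{--}u\neq0$. Assertion (ii) would give $M=\mathbb C\widetilde Wu$, which has dimension 4. Since $m_2=2$, the sign in the printed condition of [7] plays no role here.

**Example 5.7** (a simple module that is not a weight module). Let $\tau$ be trivial and put $u=(x_3-ix_4)\otimes s$, where $\Gamma_1s=\Gamma_2s=s\neq0$. Then
$$J_1u=0,\qquad (J_2+K_2)u=0,\qquad Du=0,\qquad \mathbb Eu=2u .$$
So $u$ is a weight vector with $H_1=H_2=\frac12$ and $Z=-\frac32$. Some composition factor of the degree-one component has this weight. The weight is singular on wall 2 and has $Z\ne H_1$. By Lemma 5.5(i), that factor is not a weight module.
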